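\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[left=2.9cm,right=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\So}{\mathrm{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lv}{\mathcal{L}_v}
\newcommand{\Sb}{S_{\mathrm{bos}}}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\begin{center}\Large\bf Exact Correlators of the Equivariant $B$ model\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
\noindent
We compute exactly the correlators of the equivariant Landau-Ginzburg $B$ model on $S^2$ with a superpotential that depends on the latitude. We define the functional integral with supersymmetric cutoffs and show that it converges and does not depend on them. It is a bilinear combination of exponential periods of the superpotentials at the two poles, with integer coefficients given by Gauss-Manin transport along a meridian. This determines the one-loop factors left open in the localization formula of Festuccia, Mauch and Zabzine. It also shows that their formula receives higher-loop and Stokes corrections, and that the chiral ring relations at the poles are deformed.
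\end{abstract}

\tableofcontents

\section{Introduction}

The topological $B$ model \cite{Witten} with a superpotential $W$ has sphere correlators given by a sum over the critical points of $W$, weighted by the inverse Hessian \cite{Vafa}. When the worldsheet has a rotational symmetry, the supercharge can be deformed so that it squares to the rotation \cite{Yagi,Nekrasov}. Festuccia, Mauch and Zabzine \cite{FMZ} studied this equivariant model on $S^2$ and found that $W$ may then depend on the latitude.

Let $W_\N,W_\So$ be the superpotentials at the two poles and $x,y$ the values of the scalar field there. Let $\hbar$ be the equivariant parameter divided by $2\pi$. The localization argument of \cite{FMZ} leads to the expression
\begin{equation}\label{FMZformula}
\sum_a N_a\,\e{(W_\N(x_a)-W_\So(y_a))/\hbar}f(x_a)\,g(y_a)
\end{equation}
for $\langle f(x)g(y)\rangle$. The sum runs over ``tracking solutions'', which at large radius follow a critical point of $W$ from $x_a$ to $y_a$. The one-loop factors $N_a$ were not determined. Moreover, as noted in \cite{FMZ}, the expression jumps under some deformations that should be exact under the supercharge.

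In this work we evaluate the functional integral exactly. The target is $\C^n$ and $W$ is a polynomial whose leading quasi-homogeneous part has an isolated critical point. All coefficients, including the leading ones, may vary with the latitude. The result is
\begin{equation}\label{main}
\langle f(x)g(y)\rangle=\frac{1}{(2\pi\ii\hbar)^n}\sum_{a}\ \int_{\Gamma_a^-}f\,\e{W_\N/\hbar}\,\dd^nx\ \int_{\mathsf T\Gamma_a^+}g\,\e{-W_\So/\hbar}\,\dd^ny~.
\end{equation}
Here $\Gamma_a^\pm$ are dual bases of integration cycles for $W_\N$, and $\mathsf T$ transports cycles along the meridian. The formula holds at every $\hbar>0$ and allows degenerate or colliding critical points. It gives
\begin{equation}\label{oneloop}
N_a=\big(\det\partial_i\partial_jW_\N(x_a)\big)^{-1/2}\big(\det\partial_i\partial_jW_\So(y_a)\big)^{-1/2}~,
\end{equation}
which confirms the factorization expected in \cite{FMZ}. It also corrects \eqref{FMZformula} in three ways. The saddles receive higher-loop corrections. There are Stokes factors, which remove the jumps. Finally, the ring relation $g\,\partial_iW_\So\sim0$ becomes $g\,\partial_iW_\So\sim\hbar\,\partial_ig$.

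Several earlier results anticipate the form of \eqref{main}. On the plane the deformed model reduces to an integral of $\e{-W/\hbar}$ over a middle-dimensional cycle \cite{Yagi,Nekrasov,OhYagi}. For gauged linear sigma models on the same sphere background, \cite{CCP} obtained exact correlators and deformed ring relations, and these correlators factorize into contributions of the poles, see e.g.\ \cite{BKL}. Position-dependent couplings on a different sphere background were related to analytic continuation and monodromy in \cite{GO}. The wall crossing of flows driven by a position-dependent superpotential is studied in \cite{GMW}. For constant $W$ the right hand side of \eqref{main} is Pham's expression \cite{Pham85} for Saito's higher residue pairing \cite{Saito}, which also appears in Losev's work on topological strings \cite{Losev}. Our contribution is the evaluation of the sphere functional integral with varying $W$, including the integration cycle that it selects.

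Section~\ref{sec:review} recalls the model and the facts about periods that we use. Section~\ref{sec:reg} defines the regularized integral and derives its Ward identities. Section~\ref{sec:loc} proves \eqref{main}. Section~\ref{sec:corr} compares it with \eqref{FMZformula} and gives examples, and Section~\ref{sec:summary} lists open questions. Two appendices contain the convergence estimate and an independent check without cutoffs.

\section{Review of the equivariant \texorpdfstring{$B$}{B} model}\label{sec:review}

\subsection{Supersymmetry and Lagrangians}

We use the round unit sphere with $u=\cos\vartheta$ and area form $\omega=\sin\vartheta\,\dd\vartheta\wedge\dd\varphi$. The poles $\N$ and $\So$ are at $u=1$ and $u=-1$. The rotation is $v=\epsilon\,\partial_\varphi$ with $\epsilon>0$, so that $\iota_v\omega=\epsilon\,\dd u$, and we set $\hbar=\epsilon/2\pi$. On a sphere of radius $R$ one has $\hbar=\epsilon/2\pi R$. The target is $\C^n$ with metric $\gamma\,\delta_{i\bar j}$.

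The bosons are scalars $\phi^i,\bar\phi^i,b_i$ and two-forms $\sigma^i$. The fermions are scalars $\eta^i,\theta_i$ and one-forms $\rho^i$. The supercharge acts as\footnote{With $c^2=-2\ii$, the quantities $\delta,\rho,\Sigma,\eta,\theta$ of \cite{FMZ} are our $c\delta,\,c\rho,\,2\sigma,\,c\eta,\,\theta/c$, and $b$ is the variation of their $\theta$. As there, $\delta$ commutes with $\dd$ and $\iota_v$.}
\begin{equation}\label{susy}
\begin{aligned}
&\delta\phi=\iota_v\rho~,\qquad\delta\rho=\dd\phi+\iota_v\sigma~,\qquad\delta\sigma=\dd\rho~,\\
&\delta\bar\phi=\eta~,\qquad\delta\eta=\Lv\bar\phi~,\qquad\delta\theta=b~,\qquad\delta b=\Lv\theta~,
\end{aligned}
\end{equation}
and $\delta^2=\Lv$. Since $v$ vanishes at the poles, $x=\phi(\N)$ and $y=\phi(\So)$ are $\delta$-closed. We will insert polynomials $f(x)$ and $g(y)$.

A superpotential $W(\phi,u)$ defines the forms
\begin{equation}
\mathcal O_0=W~,\quad\mathcal O_1=\partial_iW\rho^i~,\quad
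\mathcal O_2=\partial_iW\sigma^i+\tfrac12\partial_i\partial_jW\rho^i\wedge\rho^j-\epsilon^{-1}\partial_uW\,\omega~,
\end{equation}
where $\partial_u$ acts on the explicit dependence only. They obey $\delta\mathcal O_1=\dd\mathcal O_0+\iota_v\mathcal O_2$. The action of \cite{FMZ}, with a coefficient $\ell>0$ for the conjugate superpotential, is
\begin{equation}\label{action}
S=\int\mathcal O_2+\delta\int\sum_i\Big[2\gamma\,\rho^i\wedge\star\dd\bar\phi^i-\theta_i\Big(\sigma^i-\frac{\ell}{2\gamma}\,\overline{\partial_iW}\,\omega\Big)\Big]~.
\end{equation}

The one-form $\tilde\kappa=\dd\varphi/\epsilon$ is integrable on $S^2$ and has $\iota_v\tilde\kappa=1$. Wedging it with the descent equation and integrating gives a version of the localization formula of \cite{AB}:
\begin{equation}\label{poles}
\int\mathcal O_2=\frac{V}{\hbar}+\delta\int\tilde\kappa\wedge\mathcal O_1~,\qquad V=W_\So(y)-W_\N(x)~.
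\end{equation}
This identity holds off shell.

\subsection{Superpotentials and periods}\label{sec:periods}

Give $\phi^i$ a rational weight $0<q_i\le\frac12$ and write $\lambda\cdot\phi=(\lambda^{q_i}\phi^i)$ for $\lambda>0$. We call a polynomial $U$ \emph{regular} if it has weighted degree one and its weight-one part $U^0$ has no critical point other than the origin. For $n=1$ this covers every polynomial of degree $d\geq2$, with $q=1/d$. Throughout, $W(\phi,u)$ is regular for each $u\in[-1,1]$, with fixed weights and with coefficients that are smooth in $u$.

Regular polynomials are tame, and we use the following standard facts \cite{Pham83,Pham85,Broughton,Sabbah}.
\begin{itemize}
\item[(i)] The groups $H^\pm(U)=H_n(\C^n,\{\pm\re U\gg0\};\mathbb Z)$ are free of rank $\mu=\prod_i(q_i^{-1}-1)$. Their classes are represented by non-compact cycles on which $\pm\re U$ is proper and bounded below. The intersection number is a perfect pairing between $H^-$ and $H^+$, and we fix its sign by $(\ii\mathbb R)^n\cdot\mathbb R^n=1$. The groups and the pairing are locally constant in $U$, which defines Gauss-Manin transport. Products of cycles identify $H^\pm(U_1)\otimes H^\pm(U_2)$ with $H^\pm(U_1(x)+U_2(y))$.
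\item[(ii)] The periods $\int_\Gamma g\,\e{\mp U/\hbar}\dd^n\phi$ depend only on the class $\Gamma\in H^\pm(U)$. They are holomorphic in the coefficients of $U$ and can be differentiated under the integral. They pair $H^\pm(U)\otimes\C$ perfectly with
\begin{equation}
\mathcal R^\pm_\hbar(U)=\C[\phi]\Big/\sum_i(\hbar\,\partial_i\mp\partial_iU)\,\C[\phi]~.
\end{equation}
\item[(iii)] Suppose the critical points are non-degenerate and the critical values have distinct imaginary parts. Then the ascending and descending Lefschetz thimbles are dual bases, $\Gamma_a^-\cdot\Gamma_b^+=\delta_{ab}$, and their periods have the steepest descent expansion.
\end{itemize}

\section{The regularized model}\label{sec:reg}

In this section we replace the functional integral by a convergent finite-dimensional integral on which $\delta$ acts exactly.

\subsection{Supersymmetric cutoffs}

\paragraph{Mode cutoff.} Let $\cH_L$ be the span of the spherical harmonics of degree at most $L$, with $L\geq1$. We restrict each component of the fields to
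\begin{equation}\label{modes}
\phi,\bar\phi,\eta\in\cH_L~,\quad\theta,b\in\cH_{L-1}~,\quad\rho\in\dd\cH_L\oplus\star\dd\cH_{L-1}~,\quad\sigma\in\cH_{L-1}\,\omega~.
\end{equation}
These spaces are preserved by $\dd$ and $\Lv$. To see that they are preserved by $\iota_v$, take $Y\in\cH_{L-1}$. Then $uY\in\cH_L$, and also
\[
2\,\nabla u\cdot\nabla Y=\Delta(uY)-u\Delta Y+2uY\in\cH_L~.
\]
Hence $\iota_v\star\dd Y=\pm\epsilon\nabla u\cdot\nabla Y$ is an allowed scalar, as is $\iota_v\dd Y'=\Lv Y'$ for $Y'\in\cH_L$. The one-form $\iota_v(Y\omega)=\epsilon Y\dd u$ has divergence in $\cH_L$ and curl $\pm\Lv Y\in\cH_{L-1}$. By the Hodge decomposition it is an allowed one-form. Thus \eqref{susy} closes on \eqref{modes}. We write $P$ for the orthogonal projection onto $\cH_{L-1}$ and $\|\cdot\|$ for the $L^2$ norm.

\paragraph{Large field cutoff.} Choose a positive integer $p$ such that all $p/q_i$ are integers, and define
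\begin{equation}
\varrho=\Big(\sum_i|\phi^i|^{2p/q_i}\Big)^{\frac1{2p}}~,\qquad[\phi]=\frac1{4\pi}\int\varrho\,\omega~,\qquad
r_\Lambda=\frac1{4\pi}\int\Big(1+\frac{\varrho^{2p}}{\Lambda^{2p}}\Big)^{\frac1{2p}}\omega~.
\end{equation}
Note that $[\lambda\cdot\phi]=\lambda[\phi]$. In the $i$-th term of the square bracket in \eqref{action} we replace $\gamma$ by
\begin{equation}
h_i=\gamma\,r_\Lambda^{1-2q_i}~.
\end{equation}
This changes only $\delta$-exact terms, and \eqref{action} is recovered for $\Lambda\to\infty$.

\paragraph{The integral.} By \eqref{poles} the regularized action has the form
\begin{equation}\label{general}
S=\frac V\hbar+\delta\Psi~,\qquad\Psi=G(\rho)-\int\theta_i\,(\sigma^i-F^i)~,
\end{equation}
with
\begin{equation}\label{FG}
F^i=\frac{\ell}{2h_i}\,P\,\overline{\partial_iW}\,\omega~,\qquad
G(\rho)=\sum_i\int\big(2h_i\,\rho^i\wedge\star\dd\bar\phi^i+\partial_iW\,\tilde\kappa\wedge\rho^i\big)~.
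\end{equation}
We will also use other pairs $(F,G)$. In each of them the two-forms $F^i\in\cH_{L-1}\omega$ and the linear functional $G$ depend smoothly on $\phi,\bar\phi$, all derivatives are polynomially bounded, and $\Psi$ is rotation invariant. Explicitly,
\begin{equation}\label{dPsi}
\delta\Psi=G(\dd\phi+\iota_v\sigma)+(\delta G)(\rho)-\int b_i(\sigma^i-F^i)+\int\theta_i(\dd\rho^i-\delta F^i)~.
\end{equation}

Write $G(\iota_v\sigma)=\int J_i\sigma^i$ with $J_i\in\cH_{L-1}$. The auxiliary fields enter the action through $-\int(b_i-J_i)(\sigma^i-F^i)$, and we integrate them along $b_i-J_i=-\overline{\star(\sigma^i-F^i)}$. This Gaussian integral is unchanged by translations of the contour, also with polynomial insertions. It therefore allows integration by parts and commutes with derivatives in the other fields. It sets $\sigma=F$ and leaves the bosonic action
\begin{equation}\label{Sbos}
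\Sb=\frac V\hbar+G(\xi)~,\qquad\xi=\dd\phi+\iota_vF~.
\end{equation}
The correlator $\langle A\rangle$ is the integral of $A\,\e{-S}$ over \eqref{modes}, with $\bar\phi$ conjugate to $\phi$. The measure is flat, with a normalization that depends only on $n$ and $L$. We do not divide by $\langle1\rangle$.

We call $(F,G)$ \emph{confining} if
\begin{equation}\label{confining}
\re\Sb\geq c\,[\phi]-C\qquad\text{for some }c>0\text{ and }C~.
\end{equation}
The integrand and its derivatives then decay faster than any power of $\phi$.

We will interpolate between $W_\N$ and $W$ using
\begin{equation}\label{family}
W_s(\phi,u)=W\big(\phi,1-s(1-u)\big)~,\qquad0\le s\le1~.
\end{equation}
In Appendix~\ref{app:conv} we show that \eqref{FG} is confining for all $W_s$, uniformly in $s$, provided that
\begin{equation}\label{range}
\ell\epsilon^2<4~,\qquad\gamma\,\Lambda^{2q_i-1}\le\gamma_0\ \text{ for all }i~,\qquad L\geq L_0~.
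\end{equation}
Here $\gamma_0>0$ depends on $W,\ell,\epsilon$, and $L_0$ depends also on $\gamma,\Lambda$. If all $q_i<\frac12$, the second condition just asks that $\Lambda$ be large. Otherwise it also restricts $\gamma$, which like $\ell$ appears only in $\delta$-exact terms. For $W$ independent of $u$ only the first condition is needed.

\subsection{Ward identities}

Let $(F,G)$ be confining. In the vector field $\delta$, the coefficient of the derivative along a variable never contains that variable. Since $\delta S=0$, integration by parts gives $\langle\delta A\rangle=0$ for every $A$ that is polynomially bounded together with its derivatives. We draw three conclusions.

First, $\langle f(x)g(y)\rangle$ is constant along any smooth, uniformly confining family $(F_t,G_t)$ with $V$ fixed. Indeed its derivative is $-\langle\delta(fg\,\partial_t\Psi)\rangle=0$. In particular, two confining choices of $G$ with the same $F$ give the same correlators, because $\Sb$ is affine in $G$.

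Second, along \eqref{family} the north pole superpotential is fixed and $\partial_sS=\hbar^{-1}\partial_sW_{s,\So}(y)+\delta(\partial_s\Psi)$. Hence
\begin{equation}\label{flat}
\hbar\frac{\dd}{\dd s}\langle f(x)g(y)\rangle_s=-\big\langle f(x)\,g(y)\,\partial_sW_{s,\So}(y)\big\rangle_s~.
\end{equation}

Third, consider the constant vector field $D_i$ defined by
\begin{equation}
D_i\phi^j=\delta_i^j\,\frac{1-u}{2}~,\qquad D_i\sigma^j=\delta_i^j\,\frac{\omega}{2\epsilon}~,
\end{equation}
and acting trivially on all other fields, including $\bar\phi$. It commutes with $\delta$ because $D_i(\dd\phi+\iota_v\sigma)=0$. It fixes $x$ and translates $y^i$, so $D_iS=\hbar^{-1}\partial_iW_\So(y)+\delta(D_i\Psi)$. Integrating $D_i(fg\,\e{-S})$, and repeating the argument with the poles exchanged, we find
\begin{equation}\label{SD}
\big\langle f\,(\hbar\,\partial_ig-g\,\partial_iW_\So)\big\rangle=0~,\qquad
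\big\langle(\hbar\,\partial_if+f\,\partial_iW_\N)\,g\big\rangle=0~.
\end{equation}
Thus the insertions at the poles live in $\mathcal R_\hbar^-(W_\N)$ and $\mathcal R^+_\hbar(W_\So)$. The terms proportional to $\hbar$ are contact terms, which are missed when the equations of motion are used inside a pole insertion as in Appendix~E of \cite{FMZ}.

\section{Localization}\label{sec:loc}

We first compute the integral for $W$ independent of $u$, and then use the Ward identities to reach the general case.

\subsection{Standard superpotential}

\paragraph{Deforming the action.} We will deform $F$ until it depends only on
\[
z=\tfrac12(x+y)~.
\]
Consider a family $F_t$ such that $\lambda^{-q_i}F^i_t(\lambda\cdot\phi)$ tends to a continuous limit $F^i_{t,\infty}(\phi)$ as $\lambda\to\infty$, uniformly in $t$ and on the compact set $[\phi]=1$. Put $\xi_\infty=\dd\phi+\iota_vF_{t,\infty}$ and $V^0=W^0(y)-W^0(x)$. Suppose that for all $t$
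\begin{equation}\label{criterion}
[\phi]=1\ \text{ and }\ \xi_\infty=0\quad\Longrightarrow\quad\re V^0>0~.
\end{equation}
By compactness there is a $K$ with $\hbar^{-1}\re V^0+K\|\xi_\infty\|^2>0$ on $[\phi]=1$. This function is the limit of $\lambda^{-1}$ times
\[
\hbar^{-1}\re V+K\sum_ir_1^{1-2q_i}\|\xi^i\|^2
\]
evaluated at $\lambda\cdot\phi$. Since $r_1\geq1$, the choice
\begin{equation}\label{GT}
G(\rho)=T\sum_i\int\rho^i\wedge\star\,\overline{\xi^i}~,\qquad\Sb=\frac V\hbar+T\|\xi\|^2~,
\end{equation}
is uniformly confining for any allowed function $T\geq Kr_1$. Hence the correlators are constant along every family that obeys \eqref{criterion}.

To test \eqref{criterion} we use the bosonic part of \eqref{poles} for $W^0$. When $\xi_\infty=0$ it reads
\begin{equation}\label{test}
\frac{V^0}{\hbar}=\int\partial_iW^0(\phi)\,F^i_{t,\infty}~.
\end{equation}
Start from $F$ in \eqref{FG} and take $F_t=tF$, with $t$ decreasing from $1$ to a small $\tau>0$. Then \eqref{test} is a combination of the $\|P\partial_iW^0\|^2$ with positive coefficients. If it vanishes then $F_\infty=0$, so $\phi$ is constant and is a critical point of $W^0$. This is excluded by $[\phi]=1$.

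Next take
\[
F_t=\tau\big((1-t)F(\phi)+tF(z)\big)~,\qquad0\le t\le1~,
\]
where $F(z)$ is $F$ evaluated on the constant map $z$. The bound $|F^i(z)|\le C(1+\varrho(z))^{q_i}$ ensures that the scaling limit is uniform also near $z=0$. A zero of $\xi_\infty$ on $[\phi]=1$ has $\|\dd\phi\|\le C\tau$, so for small $\tau$ it is close to a nonzero constant map. On constant maps $F(\phi)=F(z)$, and the right hand side of \eqref{test} divided by $\tau$ is positive. By continuity and compactness its real part is positive in a neighborhood of the constant maps that does not depend on $\tau$. So \eqref{criterion} holds if $\tau$ is small.

We arrive at
\begin{equation}
F^i=w^i(z,\bar z)\,\omega~,\qquad w^i=\frac{\tau\ell}{2h_i(z)}\,\overline{\partial_iW(z)}~.
\end{equation}
Define $\chi=\phi-z+\epsilon\,w\,u$. Then
\begin{equation}
\xi=\dd\chi~,\qquad\chi(\N)+\chi(\So)=0~,\qquad x=z-\epsilon w+\chi(\N)~,\qquad y=z+\epsilon w-\chi(\N)~.
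\end{equation}
The change of variables from $\phi$ to $(z,\chi)$ is triangular and has constant Jacobian. Since $\phi$ is polynomially bounded in terms of $z$ and $\|\dd\chi\|$, we may choose in \eqref{GT}
\[
T=K'\big(1+|z|^2+\|\dd\chi\|^2\big)^{K'}
\]
with $K'$ large.

\paragraph{Integrating out the non-zero modes.} Write $\theta=\theta_0+\theta'$, with $\theta_0$ constant and $\theta'$ of zero mean. Write $\eta=\eta_0+\eta'$ with $\eta_0=\delta\bar z$, so that $\eta'(\N)+\eta'(\So)=0$. Because $\delta z=0$, the last term of \eqref{dPsi} is
\[
\int\theta'_i\,\dd\rho^i-4\pi\,\theta_{0i}\,\eta_0^j\,\partial_{\bar j}w^i~,
\]
and $\theta$ appears nowhere else.

The integral over $\theta_0$ gives $\det(\partial_{\bar j}w^i)\prod_j\eta_0^j$ up to a constant, so we may drop $\eta_0$ from all other terms. The integral over $\theta'$ is a fermionic delta function for the coexact part of $\rho$. Hence $\rho=\dd\psi$, where we fix $\psi(\N)+\psi(\So)=0$. At fixed $z$ we are left with
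\begin{equation}\label{inner}
\int\dd\chi\,\dd\bar\chi\,\dd\psi\,\dd\eta'\ E\big(z,\chi(\N)\big)\,\exp\Big(-\delta'\Big[T\sum_i\int\dd\psi^i\wedge\star\dd\bar\chi^i\Big]\Big)~.
\end{equation}
Here $E=f(x)g(y)\e{-V/\hbar}$ is an entire function of $\chi(\N)$, and
\[
\delta'\psi=\chi~,\qquad\delta'\chi=\Lv\psi~,\qquad\delta'\bar\chi=\eta'~,\qquad\delta'\eta'=\Lv\bar\chi~.
\]

The integral \eqref{inner} converges absolutely. Its measure and its exponent are invariant when $(\chi,\psi)$ are multiplied by a phase and $(\bar\chi,\eta')$ by the inverse phase. Averaging over this phase replaces $E$ by $E(z,0)$, by the mean value property. The remaining integral is unchanged when $T$ is interpolated linearly to $1$, by the Ward identity for $\delta'$. At $T=1$ it is a non-degenerate Gaussian, which depends only on $n$ and $L$.

Finally, on the cycle
\begin{equation}
\mathcal C=\big\{(x,y)=(z-\epsilon w,\,z+\epsilon w)\ :\ z\in\C^n\big\}
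\end{equation}
we have $\dd^nx\wedge\dd^ny=(2\epsilon)^n\det(\partial_{\bar j}w^i)\,\dd^nz\wedge\dd^n\bar z$. We conclude that
\begin{equation}\label{cycle}
\langle f(x)g(y)\rangle=\frac{\mathcal N}{\hbar^n}\int_{\mathcal C}f(x)g(y)\,\e{-V/\hbar}\,\dd^nx\wedge\dd^ny~,
\end{equation}
where $\mathcal N\neq0$ depends only on $n$, $L$ and the normalization of the measure.

\paragraph{The integration cycle.} Setting $\chi=0$ in \eqref{confining} shows that $\mathcal C$ defines a class in $H^+(V)=H^-(W)\otimes H^+(W)$. Let $\Gamma_a^\pm$ be dual bases of $H^\pm(W)$. By (i) the class of $\mathcal C$ is fixed by its intersection numbers with the cycles $\Gamma_a^+\times\Gamma_b^-$, on which $-\re V$ is proper and bounded below.

Replacing $w$ by $tw$, with $0\le t\le1$, gives a proper homotopy from the diagonal of $\C^n\times\C^n$ to $\mathcal C$. Along it
\[
\re V=\epsilon\int_{-t}^{t}\re\big(w^i\,\partial_iW(z+t'\epsilon w)\big)\,\dd t'~.
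\]
For small $\tau$ the integrand is positive at large $z$. This follows from the same scaling argument as before, since $w^i\partial_iW(z)/\tau$ has a positive scaling limit. So $\re V$ is bounded below on the whole homotopy, which therefore meets $\Gamma_a^+\times\Gamma_b^-$ in a compact set.

It follows that $\mathcal C$ has the same intersection numbers as the diagonal. These are $\pm\Gamma_b^-\cdot\Gamma_a^+=\pm\delta_{ab}$, with a sign that depends only on $n$. Thus
\begin{equation}
[\mathcal C]=\pm\sum_a\Gamma_a^-\times\Gamma_a^+~.
\end{equation}
We normalize the measure so that $\pm\mathcal N=(2\pi\ii)^{-n}$. This gives $\langle1\rangle=1/m$ for $W=\frac12m\phi^2$, as in \cite{Vafa}. Then \eqref{cycle} is \eqref{main} with $\mathsf T=1$.

\subsection{Position dependent superpotential}

Fix $f$, and let $\mathcal D_s(g)$ be the difference of the two sides of \eqref{main} for the superpotential $W_s$ of \eqref{family}. We have just shown that $\mathcal D_0=0$. The left hand side obeys \eqref{flat} and \eqref{SD}, and by (ii) so does the right hand side. Hence
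\begin{equation}\label{ode}
\hbar\frac{\dd}{\dd s}\mathcal D_s(g)=-\mathcal D_s(g\,\partial_sW_{s,\So})~,\qquad
\mathcal D_s(\hbar\,\partial_ig-g\,\partial_iW_{s,\So})=0~.
\end{equation}

Near any value of $s$ we can choose monomials $e_1,\dots,e_\mu$ that give a basis of the Jacobian ring of $W^0_{s,\So}$. A quasi-homogeneous polynomial is then a combination of the $e_k$ plus $\sum_ig_i\,\partial_iW^0_{s,\So}$, with coefficients continuous in $s$. The second relation in \eqref{ode} replaces this sum by
\[
\sum_i\big(\hbar\,\partial_ig_i-g_i\,\partial_i(W_{s,\So}-W^0_{s,\So})\big)~,
\]
which has lower weight. By induction every $\mathcal D_s(g)$ is a combination of the $\mathcal D_s(e_k)$ with continuous coefficients. The first relation in \eqref{ode} is therefore a closed homogeneous linear system for the $\mathcal D_s(e_k)$. Covering $[0,1]$ by finitely many such neighborhoods gives $\mathcal D_1=0$.

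\paragraph{The exact formula.} We have proved the following. \emph{Let $W(\phi,u)$ be a smooth family of regular polynomials, let $f,g$ be polynomials, and let the parameters satisfy \eqref{range}. Then the regularized integral $\langle f(x)g(y)\rangle$ converges and equals \eqref{main}. There $\Gamma_a^\pm$ are any dual bases of $H^\pm(W_\N)$, and $\mathsf T:H^+(W_\N)\to H^+(W_\So)$ is Gauss-Manin transport along $u\mapsto W(\cdot,u)$.}

The result does not contain $L,\Lambda,\ell$ or $\gamma$. In particular the limit $L\to\infty$ followed by $\Lambda\to\infty$ exists, and it is attained at finite cutoffs.

\section{Correlators}\label{sec:corr}

\subsection{Tracking solutions and one-loop factors}

Suppose that $W_\N$ and $W_\So$ are as in (iii), with critical points $x_a$ and $y_b$. In the bases of thimbles,
\[
\mathsf T\,\Gamma_a^+(W_\N)=\sum_bM_{ab}\,\Gamma_b^+(W_\So)~,\qquad M\in GL(\mu,\mathbb Z)~.
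\]
Expanding each period in \eqref{main} for small $\hbar$, that is for large radius, gives
\begin{equation}\label{saddles}
\langle f(x)g(y)\rangle=\sum_{a,b}M_{ab}\,\frac{\e{(W_\N(x_a)-W_\So(y_b))/\hbar}}{\sqrt{\det\partial^2W_\N(x_a)}\sqrt{\det\partial^2W_\So(y_b)}}\,\big(f(x_a)g(y_b)+O(\hbar)\big)~.
\end{equation}
The signs of the square roots correspond to the orientations of the thimbles.

Now let the critical points be non-degenerate at every latitude, and label them by continuity. This is the tame case of \cite{FMZ}. If the imaginary parts of the critical values stay distinct, the thimbles vary continuously and $M=1$. The leading terms of \eqref{saddles} are then \eqref{FMZformula} with the one-loop factors \eqref{oneloop}, the square roots being continued along the meridian.

These terms are not exact. For instance, for $n=1$ and $f=g=1$ the last bracket in \eqref{saddles} is
\begin{equation}
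1+\hbar\big(c_\So(y_b)-c_\N(x_a)\big)+O(\hbar^2)~,\qquad c=\frac{5\,(W''')^2}{24\,(W'')^3}-\frac{W''''}{8\,(W'')^2}~.
\end{equation}

In general the imaginary parts of two critical values cross at some latitudes. At a generic crossing the Picard-Lefschetz formula adds to one thimble an integer multiple of another. Up to sign this integer is the number of solitons between the two vacua \cite{CV}. The matrix $M$ is the ordered product of these elementary matrices. So \eqref{saddles} can contain pairs $(x_a,y_b)$ that no tracking solution connects, and the tracking pairs can have coefficients other than one.

\subsection{Comments on \texorpdfstring{$\delta$}{delta}-exactness}

The space of regular polynomials is a bundle of vector spaces over the space of their leading parts. Hence $\mathsf T$, and with it every correlator, depends only on $W_\N$, $W_\So$ and the homotopy class of the path $W^0(\cdot,u)$. If only lower-order couplings vary, the correlators depend on $W_\N$ and $W_\So$ alone.

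In particular nothing jumps when critical points collide at an intermediate latitude. The change of permutation discussed in Section~4.2.3 of \cite{FMZ} is compensated by the Stokes factors in $M$. Also, by (ii), the correlator is always a perfect pairing between $\mathcal R^-_\hbar(W_\N)$ and $\mathcal R^+_\hbar(W_\So)$. So \eqref{SD} are the only relations among pole insertions.

\subsection{Standard superpotential}\label{sec:constant}

For $W$ independent of $u$ and quasi-homogeneous $f,g$, the correlator is a polynomial in $\hbar$ and in the lower-order couplings. To see this, note that the right hand side of \eqref{main} is independent of the dual bases. It is thus single-valued and holomorphic for $\hbar\in\C^*$, and entire in these couplings. For generic couplings the exponentials cancel in each term of the thimble expansion, and as $\hbar\to0$ in any direction the correlator tends to
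\[
\sum_a\frac{f(x_a)g(x_a)}{\det\partial^2W(x_a)}~.
\]
So its Laurent series in $\hbar$ has no negative powers, for generic and hence for all couplings. Rescaling $\phi$ shows that it is homogeneous of weight
\begin{equation}\label{weight}
\deg f+\deg g-\sum_i(1-2q_i)~,
\end{equation}
where $\deg$ is the weighted degree, $\hbar$ has weight one and the couplings have positive weights. It is therefore a polynomial.

The constant term is the correlator of \cite{Vafa}, and the higher terms are Saito's higher residues \cite{Pham85,Saito}. For $n=1$ we have explicitly
\begin{equation}\label{residue}
\langle f(x)g(y)\rangle=\sum_{k\geq0}\hbar^k\oint\frac{\dd\phi}{2\pi\ii}\,f\,\Big(\frac1{W'}\,\partial_\phi\Big)^k\frac{g}{W'}~,
\end{equation}
where the contour is a large circle and the sum terminates. Indeed both sides obey \eqref{SD}, so it suffices to compare them on polynomials of degree at most $d-2$. There only $k=0$ contributes on the right, and by \eqref{weight} the left hand side is independent of $\hbar$.

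Thus even for a standard superpotential the correlators differ from the non-equivariant ones. For $W=\frac12m\phi^2$ we get
\begin{equation}\label{free}
\frac{\langle y^2\rangle}{\langle1\rangle}=-\frac{\langle x^2\rangle}{\langle1\rangle}=\frac\hbar m~,
\end{equation}
whereas \eqref{FMZformula} gives zero. Appendix~\ref{app:free} confirms \eqref{free} directly in the continuum.

\subsection{Examples}

\paragraph{Linear deformation.} Take $W=\phi^d/d-t(u)\phi$. Then $Z=\langle1\rangle$ depends only on $t_\N$ and $t_\So$, and $\langle x^ky^l\rangle=(-\hbar\partial_{t_\N})^k(\hbar\partial_{t_\So})^lZ$. By \eqref{SD} and \eqref{residue}, $Z$ is the unique solution of
\begin{equation}
(\hbar\partial_{t_\So})^{d-1}Z=t_\So Z~,\qquad(\hbar\partial_{t_\So})^kZ\big|_{t_\So=t_\N}=\delta_{k,d-2}\quad(0\le k\le d-2)~.
\end{equation}
For $d=3$, with $\hat t=t\,\hbar^{-2/3}$, this gives
\begin{equation}
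Z=\pi\hbar^{-1/3}\big(\mathrm{Ai}(\hat t_\N)\,\mathrm{Bi}(\hat t_\So)-\mathrm{Bi}(\hat t_\N)\,\mathrm{Ai}(\hat t_\So)\big)~.
\end{equation}
For $t_\N,t_\So>0$ the two terms behave as $\pm\frac12(t_\N t_\So)^{-1/4}\exp\big(\pm\frac{2}{3\hbar}(t_\So^{3/2}-t_\N^{3/2})\big)$, in agreement with \eqref{oneloop}. If instead $t$ winds once around the origin and returns to $t_\N>0$, the tracking solutions exchange the two vacua. Then \eqref{FMZformula} is exponentially large, while the exact answer is $Z=0$.

The first example of \cite{FMZ} has $d=4$, with the phase of $t$ turning from $0$ to $3\alpha$. For $\alpha\in\frac{2\pi}{3}\mathbb Z$ the matrix relating north and south insertions in the basis $1,\phi,\phi^2$ was found there to be $\mathrm{diag}(1,\e{\ii\alpha},\e{2\ii\alpha})$. By \eqref{residue} the exact correlators are $\langle x^ky^l\rangle=\langle x^{k+l}\rangle=\delta_{k+l,2}$ for $k,l\le2$. So this matrix is the identity for all such $\alpha$.

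\paragraph{Monodromy.} A varying leading part can produce a genuine automorphism. Take $W=\e{\ii\nu(u)}\phi^d/d$ with $\nu_\N=0$ and $\nu_\So=2\pi j$, $j\in\mathbb Z$. Transport rotates the contours by the angle $-2\pi j/d$, so
\begin{equation}
\langle x^ky^l\rangle=\e{-2\pi\ii j(l+1)/d}\,\delta_{k+l,d-2}~,\qquad0\le k,l\le d-2~.
\end{equation}
The only critical point here is degenerate for $d>2$, so \eqref{FMZformula} does not apply.

\paragraph{Large deformation.} The second example of \cite{FMZ} is
\[
W'=(1+\phi^2)\big((\sin^2\tfrac\vartheta2+\alpha)\phi-1-\alpha\big)~,
\]
and we take $W$ to vanish at $\phi=0$. It is regular for $\alpha>0$, and one north pole vacuum escapes to infinity as $\alpha\to0^+$. The leading coefficient is positive, so $\mathsf T$ leaves the asymptotic sectors fixed.

The north pole contours can be built from the rays $\arg x=\pm\frac{7\pi}{48},\pm\frac{3\pi}4$. On these both the quartic and the cubic term of $W_\N$ have negative real part. By dominated convergence all correlators have finite limits as $\alpha\to0^+$. At $\alpha=0$ the first two rays lie in the same sector of the cubic, and the period along the contour joining them vanishes. The rank of the pairing therefore drops from three to two.

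\section{Summary and outlook}\label{sec:summary}

We have solved the equivariant Landau-Ginzburg model on $S^2$ for latitude-dependent regular superpotentials. The correlators are the bilinears \eqref{main}. They contain the tracking formula of \cite{FMZ} as a leading approximation in the absence of Stokes crossings, with the one-loop factors \eqref{oneloop}.

The derivation concerns the integral with the cutoffs of Section~\ref{sec:reg}, whose value does not depend on them. We have not constructed a continuum measure for general observables. We also did not need to solve the BPS equations. By analogy with the forced flows of \cite{GMW} we expect $M_{ab}$ to be the signed number of their solutions from $x_a$ to $y_b$, but we have not proved this.

It would be natural to extend the estimates to Laurent polynomials, where \eqref{main} could be compared with \cite{CCP} through mirror symmetry. Another direction is to treat curved targets, and so combine varying superpotentials with the varying complex structures of \cite{FMZ}.

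\appendix

\section{Convergence}\label{app:conv}

Here we show that \eqref{FG} is confining in the range \eqref{range}. After the auxiliary fields are integrated out,
\begin{equation}\label{Sexplicit}
\begin{aligned}
\Sb=\sum_i\Big(&2h_i\|\dd\phi^i\|^2+\frac{\ell}{2h_i}\|P\partial_iW_s\|^2+\ell\epsilon\int(P\,\overline{\partial_iW_s})\,\dd u\wedge\star\dd\bar\phi^i\Big)\\
&-\frac1\epsilon\int\partial_uW_s\,\omega~.
\end{aligned}
\end{equation}
Since $|\dd u|\le1$, the third term in the bracket is bounded in modulus by $\frac12\epsilon\sqrt\ell$ times the sum of the first two. Put $k=1-\frac12\epsilon\sqrt\ell>0$ and $\gamma_i=\gamma\Lambda^{2q_i-1}$.

At fixed $L$, the function $\lambda^{-1}\Sb(\lambda\cdot\phi)$ converges uniformly in $s$ and on $[\phi]=1$. Its limit $S_\infty$ is \eqref{Sexplicit} with $W_s$ replaced by $W_s^0$ and $h_i$ by $\gamma_i$. It suffices to show that $\re S_\infty>0$ on this compact set.

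By homogeneity and regularity there are constants $c_1\geq0$ and $c_2>0$, independent of $s$ and $u$, such that pointwise
\[
|\partial_uW_s^0|\le c_1\varrho~,\qquad\sum_i\varrho^{2q_i-2}|\partial_iW_s^0|^2\geq c_2\quad(\phi\neq0)~.
\]
As $1\le2-2q_i<2$, the second bound gives $\sum_i|\partial_iW^0_s|^2\geq c_2\min(\varrho,\varrho^2)\geq c_2(\varrho-\frac14)$. On $[\phi]=1$ we therefore have
\begin{align}
&\sum_i\|\partial_iW_s^0\|^2\geq3\pi c_2~,\label{lower1}\\
&\re S_\infty\geq k\sum_i\Big(2\gamma_i\|\dd\phi^i\|^2+\frac{\ell}{2\gamma_i}\|P\partial_iW_s^0\|^2\Big)-\frac{4\pi c_1}{\epsilon}~.\label{lower2}
\end{align}

If $W$ is independent of $u$ we can take $c_1=0$. The right hand side of \eqref{lower2} could then vanish only on a constant map at a critical point of $W^0$, which $[\phi]=1$ excludes. This settles that case for all $L,\gamma,\Lambda$.

In general, choose $\gamma_0$ so that
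\begin{equation}\label{gamma0}
\frac{3\pi c_2k\ell}{2\gamma_0}>\frac{4\pi c_1}{\epsilon}~,
\end{equation}
and fix $\gamma_i\le\gamma_0$. Suppose there are $L_j\to\infty$, $s_j$ and $\phi_j\in\cH_{L_j}\otimes\C^n$ with $[\phi_j]=1$ and $\re S_\infty\le0$. By \eqref{lower2} the norms $\|\dd\phi_j\|$ are bounded. The $\phi_j$ are also bounded in $L^1$, because $|\phi^i|\le1+\varrho$. So they are bounded in the Sobolev space $H^1(S^2)$, which in two dimensions embeds compactly in every $L^a$ with $a<\infty$.

Along a subsequence, then, $s_j\to s$ and $\phi_j\to\phi$ in all these spaces. Hence $[\phi]=1$ and $\partial_iW^0_{s_j}(\phi_j)\to\partial_iW^0_s(\phi)$ in $L^2$. The projections tend strongly to the identity, so $P\partial_iW^0_{s_j}(\phi_j)$ has the same limit. Now \eqref{lower1} and \eqref{lower2} contradict \eqref{gamma0}. Therefore $\re S_\infty>0$ for all sufficiently large $L$.

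\section{A check without cutoffs}\label{app:free}

Here we derive \eqref{free} from the continuum action \eqref{action}, without using any Ward identity. Take $n=1$, $\gamma=1$ and $W=\frac12m\phi^2$ with $m>0$. The fermions decouple. After eliminating the auxiliary fields and using $\Delta u=-2u$, we find
\begin{equation}
\Sb=2\int\bar\phi\,(-\Delta+a_0)\,\phi\;\omega+\ell m\epsilon\int u\,\bar\phi^2\,\omega~,\qquad a_0=\frac{\ell m^2}{4}~.
\end{equation}
The first term gives the propagator $\langle\phi\bar\phi\rangle=\frac12\mathcal G$. With one point at the north pole,
\[
\mathcal G=\sum_{l\geq0}\frac{2l+1}{4\pi a_l}P_l(u)~,\qquad a_l=l(l+1)+a_0~.
\]
There is no $\phi^2$ vertex, so the $\bar\phi^2$ vertex contributes to $\langle x^2\rangle$ exactly once:
\[
\frac{\langle x^2\rangle}{\langle1\rangle}=-\frac{\ell m\epsilon}{2}\int u\,\mathcal G^2\,\omega~.
\]
Only adjacent Legendre polynomials contribute, through $\int uP_lP_{l+1}\,\omega=\frac{4\pi(l+1)}{(2l+1)(2l+3)}$. Since $a_{l+1}-a_l=2(l+1)$, the sum telescopes:
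\begin{equation}
\int u\,\mathcal G^2\,\omega=\frac1{4\pi}\sum_{l\geq0}\Big(\frac1{a_l}-\frac1{a_{l+1}}\Big)=\frac{1}{\pi\ell m^2}~.
\end{equation}
Thus $\langle x^2\rangle/\langle1\rangle=-\epsilon/(2\pi m)=-\hbar/m$. The reflection $u\to-u$ gives the opposite value at the south pole. This agrees with \eqref{free}. The coupling $\ell$ has dropped out, so increasing it does not suppress the fluctuations at the poles.

\end{document}
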